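\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sn}{\mathbb{S}^{n}}

\title[Arithmeticity of piecewise projective groups]{Arithmeticity of some finitely presented groups of piecewise projective homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thompson's groups $F$ and $T$ and the Lodha-Moore group are finitely presented groups of piecewise projective homeomorphisms in dimension one. We show that, in every dimension $n \geq 2$, finite presentability of such groups forces arithmeticity. Let $G$ be a group of piecewise projective homeomorphisms of the $n$-sphere. Assume that $G$ contains the group $\Gamma$ generated by its pieces, and one map that is a transvection on a hemisphere and the identity elsewhere. If $\Gamma$ is strongly irreducible and $G$ has type $FP_{2}$, then a conjugate of $\Gamma$ is commensurable with $SL_{n+1}$ over a ring of $S$-integers. A local version holds on manifolds. We also prove that no locally dense group of piecewise linear homeomorphisms of a compact surface is finitely presented. In this sense, $F$ has no piecewise linear analogue in dimension two.
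\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%

Extending a theorem of Brin and Squier \cite{BrinSquier}, Monod \cite{Monod} proved that groups of piecewise projective homeomorphisms of the line have no non-abelian free subgroups. He also showed that many of them are non-amenable. Lodha and Moore \cite{LM} found a finitely presented non-amenable example, which has type $F_{\infty}$ by work of Lodha \cite{Lodha}. Farley \cite{Farley} gave a second proof that covers ten related groups. He also looked for other projective transformations to which his method would apply, and found none. This suggests a general question: which groups of projective transformations can supply the pieces of a finitely presented group?

In dimension one, affine pieces already give many examples. These include Thompson's group $F$ \cite{BG}, the groups of Stein \cite{Stein}, and the recent families in \cite{Farley2} and \cite{Golan}. The question makes sense in every dimension. Thurston's piecewise integral projective homeomorphisms of the $n$-simplex are described in Section 7 of \cite{CFP}, and Calegari and Rolfsen \cite{CR} studied groups of piecewise linear (PL) homeomorphisms of cubes. Brin's higher-dimensional Thompson groups \cite{Brin} act on Cantor sets, where the pieces do not have to match along their boundaries. On a manifold they do, and we will show that this is a severe restriction.

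Let $\Sn$ be the sphere of rays in $\R^{n+1}$. Its projective transformations are the matrices of determinant $\pm 1$. If $G$ is a group of piecewise projective homeomorphisms, we write $\Gamma(G)$ for the group generated by all of the pieces of its elements. A \emph{parabolic hinge} is a map $v \mapsto v + \max(\lambda(v),0)u$, where $\lambda$ is a non-zero linear form, $u$ is a non-zero vector, and $\lambda(u)=0$. Its \emph{axis} is $\ker \lambda$. A linear group is \emph{strongly irreducible} if all of its finite-index subgroups are irreducible. We call it \emph{arithmetic} if it is conjugate in $GL_{n+1}(\R)$ to a group commensurable with $SL_{n+1}(\mathcal{O}_{k,S})$, where $k \subset \R$ is a number field and $S$ is a finite set of primes of $k$. Recall that every finitely presented group has type $FP_{2}$.

\begin{theorem} \label{theorem:sphere} (Arithmeticity on the sphere)
Let $n \geq 2$, and let $G$ be a group of piecewise projective homeomorphisms of $\Sn$ that contains $\Gamma = \Gamma(G)$ and a parabolic hinge. If $\Gamma$ is strongly irreducible and $G$ has type $FP_{2}$, then $\Gamma$ is arithmetic.
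\end{theorem}

For instance, let $\Gamma$ be $SL_{n+1}(\Z[\pi])$, or $Sp_{n+1}(\Z)$ with $n \geq 3$ odd, or a Zariski dense subgroup of infinite index in $SL_{n+1}(\Z)$ that contains a transvection. Then no group with pieces in $\Gamma$ that contains $\Gamma$ and a parabolic hinge is finitely presented.

On a general manifold we replace irreducibility by a dynamical condition. Following Rubin \cite{Rubin}, we say that $G$ is \emph{locally dense} on an open set $U$ if, for every open $B \subseteq U$, the subgroup $G_{B}$ of elements with compact support in $B$ has a somewhere dense orbit through each point of $B$. Thompson's group $F$ is locally dense on $(0,1)$.

\begin{theorem} \label{theorem:manifold} (Arithmeticity on a manifold)
Let $G$ be a group of piecewise projective homeomorphisms of an $n$-manifold, $n \geq 2$, and let $\Gamma = \Gamma(G)$. Suppose that $G$ is locally dense on an open subset $U$ of a chart. Let $h$ be a parabolic hinge whose axis $H$ meets $U$. Suppose that, for all $\gamma \in \Gamma$ and $x \in U \cap \gamma H$, the germ of $\gamma h \gamma^{-1}$ at $x$ is the germ of an element of $G$. If $G$ has type $FP_{2}$, then $\Gamma$ is arithmetic.
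\end{theorem}

The condition on germs holds for the usual groups that consist of all homeomorphisms with prescribed pieces and walls, provided that one of the allowed pieces is a transvection whose axis is a wall meeting $U$ (Remark \ref{remark:full}). A group of affine maps is never arithmetic, so Theorem \ref{theorem:manifold} rules out finite presentations for many PL groups. On surfaces we need no condition on germs at all.

\begin{theorem} \label{theorem:surface} (PL groups on surfaces)
A group of PL homeomorphisms of a compact surface that is locally dense on some non-empty open set does not have type $FP_{2}$.
\end{theorem}

In every dimension we can rule out the most direct analogue of $F$, together with all PL groups that contain it. Call a hyperplane in $\R^{n}$ \emph{dyadic} if it has an equation $\sum a_{i}x_{i} = c$, where the $a_{i}$ are coprime integers and $c \in \Z[1/2]$. For an open set $U \subseteq \R^{n}$, let $D(U)$ be the group of compactly supported homeomorphisms of $U$ that are given locally by elements of $SL_{n}(\Z) \ltimes \Z[1/2]^{n}$ away from finitely many dyadic hyperplanes.

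\begin{theorem} \label{theorem:dyadic} (Dyadic PL groups)
Let $n \geq 2$. If a group of PL homeomorphisms of a compact $n$-manifold contains $D(U)$, for some non-empty open subset $U$ of a chart, then it does not have type $FP_{2}$.
\end{theorem}

The proofs have three steps.

\begin{enumerate}
\item[1)] When $n \geq 2$, the axes of two hinges can cross. The germs of the two hinges at a crossing generate a group without non-abelian free subgroups, by Monod's theorem.

\item[2)] A finite presentation involves only finitely many orbits of crossings. At any other crossing, we use the presentation to make this group of germs act on a tree, and we obtain a contradiction with 1). So there are only finitely many orbits of crossings.

\item[3)] We reduce the crossings modulo ideals of a ring of coefficients. The finiteness from 2) excludes affine, symplectic, and unitary groups, as well as transcendental coefficients. It then forces $\Gamma$ to contain enough elementary matrices to be arithmetic.
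\end{enumerate}

Step 2) is similar in spirit to Cornulier's theorem \cite{Cornulier} that a finitely presented permutational wreath product comes from an action with finitely many orbits on pairs. The use of tree actions to study finitely presented groups without free subgroups goes back to Bieri and Strebel \cite{BieriStrebel}. Step 3) relies on Weisfeiler's strong approximation theorem \cite{Weisfeiler}. It ends with a standard passage from unipotent subgroups to arithmetic groups; compare \cite{Tits} and \cite{Venky}.

Theorems \ref{theorem:sphere} and \ref{theorem:manifold} give necessary conditions only. An arithmetic group has finitely many orbits of rational flags, so the obstruction from 2) vanishes for it, but we do not prove here that any of the arithmetic examples is finitely presented. We also do not know whether the hinge in these two theorems needs to be parabolic.

The paper is organized as follows. Section \ref{section:hinges} contains the definitions and step 1). Section \ref{section:crossings} carries out step 2), and Section \ref{section:criterion} carries out step 3). We deduce Theorems \ref{theorem:sphere} and \ref{theorem:manifold} in Section \ref{section:arith}, and the two results on PL groups in Section \ref{section:PL}.

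%%%%%%%%%%%%%%%%%%%%
\section{Piecewise projective groups and hinges} \label{section:hinges}
%%%%%%%%%%%%%%%%%%%%

Throughout the paper, $n \geq 2$ and $V = \R^{n+1}$. We use the same letter for a subspace of $V$ and for its image in $\Sn$. A \emph{flat} is a subspace of codimension two. A \emph{flag} is a pair $(L,H)$, where $H$ is a hyperplane and $L \subset H$ is a flat. An invertible linear map defines a projective transformation after rescaling by a positive number. We regard $\R^{n}$ as an open hemisphere, so affine maps are projective.

\begin{definition} (piecewise projective maps; pieces)
A homeomorphism between open subsets of $\Sn$ is \emph{piecewise projective} if there are finitely many hyperplanes and finitely many projective transformations such that, near each point off the hyperplanes, it agrees with one of the transformations. The transformations that occur are its \emph{pieces}.

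We let $M$ denote a manifold with a finite atlas in $\Sn$ whose transition maps are piecewise projective. A homeomorphism of $M$ is \emph{piecewise projective} if it is so in every pair of charts, and its pieces are those that occur in any pair of charts. The letter $U$ will denote an open subset of the first chart, which we identify with its image in $\Sn$.
\end{definition}

The main examples are $\Sn$, with one chart, and the interior of a compact PL manifold. In the latter case, PL homeomorphisms have affine pieces. The pieces of a product are products of pieces, so $\Gamma(G)$ is finitely generated whenever $G$ is.

\begin{definition} (hinges; bending)
A \emph{hinge} is a homeomorphism of $V$, or of $\Sn$, of the form
\[ a(v) = v + \max(\lambda_{a}(v),0)\,u_{a}, \]
where $\lambda_{a} \in V^{\ast}$ and $u_{a} \in V$ are non-zero and $1 + \lambda_{a}(u_{a}) > 0$. Its \emph{axis} is $H_{a} = \ker \lambda_{a}$, and its \emph{active side} is the set where $\lambda_{a} > 0$. It is \emph{parabolic} if $\lambda_{a}(u_{a}) = 0$. In that case, the linear map $v \mapsto v + \lambda_{a}(v)u_{a}$ is a \emph{transvection} with axis $H_{a}$.

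A hinge $b$ \emph{bends} $a$ if $H_{a} \neq H_{b}$ and $\lambda_{a}(u_{b}) \neq 0$.
\end{definition}

\begin{lemma} \label{lemma:twohinges} (The group generated by two hinges)
Suppose that $b$ bends $a$. Let $L = H_{a} \cap H_{b}$, let $x \in \Sn$ be a point of $L$, and let $A = \langle a,b \rangle$. Call a half-hyperplane bounded by $L$ a \emph{page}.
\begin{enumerate}
\item The group $A$ embeds in the group of germs at $x$. It acts trivially on an open sector between two pages.
\item There is a page $P \subset H_{a}$ such that the pages $P_{j} = b^{j}P$ $(j \in \Z)$ are distinct. The element $b^{j}ab^{-j}$ is the identity immediately on one side of $P_{j}$, but not on the other. In particular, $A$ is non-abelian.
\item The group $A$ has no non-abelian free subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
Each element of $A$ is a positively homogeneous PL map of $V$ that fixes $L$ pointwise and commutes with translation by $L$. Such a map is determined by its germ at $x$. Both generators are the identity where $\lambda_{a}$ and $\lambda_{b}$ are negative. This proves (1).

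Let $P$ be the page of $H_{a}$ on the active side of $b$. We have $b^{j}(v) = v + t_{j}\lambda_{b}(v)u_{b}$ on that side, where the numbers $t_{j}$ are distinct. Thus $P_{j}$ lies in the kernel of $\lambda_{a} + t_{-j}\lambda_{a}(u_{b})\lambda_{b}$, and these kernels are distinct. The rest of (2) follows, since $a$ itself is linear away from $H_{a}$.

The group $A$ acts on the circle of pages by piecewise projective homeomorphisms that fix an arc. Its image therefore embeds in the group of piecewise projective homeomorphisms of the line, which has no non-abelian free subgroup \cite{Monod}. An element of the kernel acts on $V/L$ by a PL map that preserves every ray and is the identity on a sector. So it acts trivially on $V/L$, and has the form $v \mapsto v + \phi(v+L)$, where $\phi$ takes values in $L$. Such maps commute with each other. This proves (3).
\end{proof}

Suppose that $G$ is locally dense on $U$, and let $x \in B \subseteq U$. The interior of the closure of $G_{B}x$ is $G_{B}$-invariant and meets the orbit, so it contains $x$. In particular, $G_{B}$ moves $x$ to both sides of any hyperplane through $x$.

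\begin{lemma} \label{lemma:shrink} (Shrinking the support of a hinge)
Suppose that $G$ is locally dense on $U$. Let $x \in U$ lie on the axis of a hinge $a$, and let $B$ be a sufficiently small neighborhood of $x$. There is $g \in G_{B}$ such that $(aga^{-1})g^{-1}$ has the same germ as $a$ at $x$.

If the germ of $a$ at $x$ is the germ of an element of $G$, then it is the germ of elements of $G$ with arbitrarily small supports.
\end{lemma}

\begin{proof}
Choose $g$ so that $\lambda_{a}(g^{-1}x) < 0$. Then $a^{-1}$ is the identity near $g^{-1}x$, which gives the first statement. The map $(aga^{-1})g^{-1}$ is supported in $B \cup aB$. If an element of $G$ agrees with $a$ on $B$, then this map lies in $G$.
\end{proof}

\begin{remark} \label{remark:full} (groups with prescribed pieces and walls)
Let $\Gamma_{0}$ be a group of projective transformations, and let $\mathcal{H}$ be a $\Gamma_{0}$-invariant set of hyperplanes. Let $G$ consist of all homeomorphisms that are given locally by elements of $\Gamma_{0}$ away from finitely many members of $\mathcal{H}$. Suppose that $G$ is locally dense on $U$, and that $a$ is a hinge with pieces in $\Gamma_{0}$ and axis in $\mathcal{H}$. Then the map $(aga^{-1})g^{-1}$ from Lemma \ref{lemma:shrink} lies in $G$. So the germ of $a$ at each point of $U \cap H_{a}$ is the germ of an element of $G$ with arbitrarily small support.
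\end{remark}

\begin{lemma} \label{lemma:foliation} (Invariant subspaces)
Let $g$ be a piecewise projective homeomorphism with compact support in a convex open set $B$. Suppose that a subspace $W \subset V$ is preserved by a finite-index subgroup of the group generated by the pieces of $g$. Then every piece of $g$ preserves $W$.

If, moreover, $0 < \dim W < n$ and $B$ is disjoint from $W$, then $g$ preserves each set $B \cap (W + \R v)$.
\end{lemma}

\begin{proof}
Let $\gamma$ and $\gamma'$ be the pieces of $g$ on two regions that share a wall. Then $\rho = \gamma^{-1}\gamma'$ is a positive scalar on the hyperplane of the wall. It preserves the two sides of that hyperplane, because $g$ is injective. So $\rho$ has positive eigenvalues, and is a polynomial in each of its positive powers. It follows that $\rho$ preserves $W$. Since one piece of $g$ is the identity, every piece preserves $W$.

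The sets in the second statement are the fibers of the projection $\mathrm{pr}$ from $B$ to the sphere of $V/W$. They are connected and have positive dimension. On each fiber, the continuous map $\mathrm{pr} \circ g$ takes finitely many values, so it is constant. Each fiber contains points outside the support of $g$, so $\mathrm{pr} \circ g = \mathrm{pr}$.
\end{proof}

We will use two standard facts about a finitely generated subring $R \subset \R$.
\begin{enumerate}
\item[(R1)] There are homomorphisms $R \rightarrow \F_{p}$ for infinitely many primes $p$. (The ring $R$ maps to a number field, in which infinitely many primes split.)
\item[(R2)] The equation $y + z = 1$ has only finitely many solutions in units of $R$ \cite{Lang}. Hence, if $\alpha, \beta \neq 0$ and $1 \neq \theta > 0$, then $\alpha + \beta \theta^{j}$ is a unit of $R$ for only finitely many $j$.
\end{enumerate}
For the second statement in (R2), first adjoin $\alpha^{\pm 1}$, $\beta^{\pm 1}$, and $\theta^{\pm 1}$ to $R$.

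%%%%%%%%%%%%%%%%%%%%
\section{Crossings in groups of type $FP_{2}$} \label{section:crossings}
%%%%%%%%%%%%%%%%%%%%

In this section, we prove the following finiteness theorem. It is the only place where the $FP_{2}$ hypothesis is used for more than finite generation.

\begin{theorem} \label{theorem:crossings} (Finitely many orbits of crossings)
Let $G$ be a group of piecewise projective homeomorphisms of $M$ that has type $FP_{2}$, and let $\Gamma = \Gamma(G)$. There is a finite set $\mathcal{E}$ of flags with the following property. Let $a$ and $b$ be hinges such that $b$ bends $a$, and let $L = H_{a} \cap H_{b}$. Assume that either
\begin{enumerate}
\item $M = U = \Sn$ and $a, b \in G$, or
\item there is an open set $U$ meeting $L$ such that, at each $x \in L \cap U$, the germs of $a$ and $b$ are germs of elements of $G$ with arbitrarily small supports.
\end{enumerate}
Then $(L,H_{a}) \in \Gamma \mathcal{E}$.
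\end{theorem}

\subsection{The set $\mathcal{E}$}

Since $G$ has type $FP_{2}$, we can write $G = G_{1}/N$, where $G_{1}$ is finitely presented and $N$ is perfect \cite{BieriStrebel}. Choose a finite symmetric generating set $X$ for $G_{1}$, and a finite set of defining relators that includes the words $s^{-1}s$ $(s \in X)$. Let $\ell$ be the greatest length of a relator.

Let $\Pi$ be the finite set of pieces of the generators. Let $\mathcal{H}_{0}$ be a finite set of hyperplanes away from which the generators are locally projective, in all pairs of charts. We set
\begin{align*}
\mathcal{H}_{1} &= \{ (\gamma_{j} \cdots \gamma_{1})^{-1}H_{0} \mid H_{0} \in \mathcal{H}_{0};\ \gamma_{i} \in \Pi;\ 0 \leq j < \ell \}, \\
\mathcal{E} &= \{ (H' \cap H'', H') \mid H', H'' \in \mathcal{H}_{1};\ H' \neq H'' \}.
\end{align*}
Let $a$ and $b$ be as in the theorem, and write $H = H_{a}$. For the rest of the section, we suppose that $(L,H) \notin \Gamma \mathcal{E}$, and we will reach a contradiction.

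\subsection{An amalgam of groups of germs}

The group $\Gamma$ is countable. We can therefore choose $x \in L \cap U$ such that every hyperplane in $\Gamma \mathcal{H}_{0}$ through $x$ contains $L$, and such that $L$ is the only flat in $\Gamma L$ through $x$. The stabilizer $\Gamma_{x}$ then preserves $L$.

\begin{definition} (the group $Q$; breaks)
Let $Q$ be the group of germs of homeomorphisms fixing $x$ that are given by an element of $\Gamma_{x}$ on each of the sectors between finitely many pages. It permutes the pages. A germ $q \in Q$ \emph{breaks} at a page if it is given by different elements of $\Gamma_{x}$ on the two sides of the page.
\end{definition}

A germ without breaks belongs to $\Gamma_{x}$. If $q'q$ breaks at $P$, then $q$ breaks at $P$ or $q'$ breaks at $qP$.

Let $\mathcal{O}$ be the set of pages that lie in hyperplanes of the orbit $\Gamma_{x}H$. A germ in $Q$ moves each page by an element of $\Gamma_{x}$, so $\mathcal{O}$ is $Q$-invariant. The germs that do not break at any page of $\mathcal{O}$ therefore form a subgroup $Q'$, which contains $\Gamma_{x}$.

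For $H', H'' \in \Gamma_{x}H$, let $Q(H',H'')$ be the set of germs in $Q$ that carry $H'$ to $H''$ and have no breaks outside $H'$. We set $Q'' = Q(H,H)$. The group $C = Q' \cap Q''$ is the stabilizer of $H$ in $\Gamma_{x}$. Let
\[ \widetilde{Q} = Q' \ast_{C} Q'', \]
and let $\pi : \widetilde{Q} \rightarrow Q$ be the natural homomorphism. The kernel of $\pi$ acts freely on the Bass-Serre tree of $\widetilde{Q}$, so it is a free group \cite{Serre}.

Two kinds of germs have canonical lifts to $\widetilde{Q}$. A germ in $Q'$ lifts to the first factor. If $q \in Q(\gamma' H, \gamma'' H)$, where $\gamma', \gamma'' \in \Gamma_{x}$, then we lift $q$ to
\[ \gamma'' \cdot (\gamma''^{-1} q \gamma') \cdot \gamma'^{-1}, \]
where the middle term lies in $Q''$ and the outer terms lie in $Q'$. This does not depend on the choice of $\gamma'$ and $\gamma''$. These lifts respect compositions of germs in $Q(H',H'')$ and $Q(H'',H''')$. If $q$ has a break, then $q$ determines $H'$. If it has none, then the two kinds of lift agree. So the canonical lift is well-defined.

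\subsection{Lifting the stabilizer of $x$}

\begin{lemma} \label{lemma:lift}
There is a homomorphism $c : G_{x} \rightarrow \widetilde{Q}$ such that $\pi c(g)$ is the germ of $g$ at $x$, for all $g \in G_{x}$.
\end{lemma}

\begin{proof}
For each point $p$ in the orbit $Gx$, choose a chart around $p$ and an element $\kappa_{p} \in \Gamma$ that takes $x$ to the coordinate of $p$. For $p = x$, take the first chart and $\kappa_{x} = 1$. Let $d(g,p)$ be the germ at $x$ of $\kappa_{gp}^{-1} g \kappa_{p}$, where $g$ is written in the chosen charts. By the choice of $x$, this germ lies in $Q$. We have $d(g'g,p) = d(g',gp)\,d(g,p)$.

Consider a relator $s_{m} \cdots s_{1}$ and a point $p \in Gx$. Let $d_{j} = d(s_{j}, s_{j-1} \cdots s_{1}p)$, so that $d_{m} \cdots d_{1} = 1$. We claim that all of the $d_{j}$ have canonical lifts, and that the product of these lifts is $1$. This is clear if all of the $d_{j}$ lie in $Q'$.

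Otherwise, consider the pages $P$ such that, for some $j$, the germ $d_{j}$ breaks at $d_{j-1} \cdots d_{1}P$. Each such page lies in a hyperplane of $\kappa_{p}^{-1}\mathcal{H}_{1}$, by the definition of $\mathcal{H}_{1}$. At least one of them belongs to $\mathcal{O}$; let $H' \in \Gamma_{x}H$ be its hyperplane. If another one were not contained in $H'$, then we would have $\kappa_{p}(L,H') \in \mathcal{E}$, and so $(L,H) \in \Gamma \mathcal{E}$. Thus all of these pages lie in $H'$.

It follows by induction on $j$ that $d_{j} \cdots d_{1}$ has no breaks outside $H'$, and carries $H'$ to a hyperplane $H'_{j} \in \Gamma_{x}H$, and that $d_{j} \in Q(H'_{j-1},H'_{j})$, where $H'_{0} = H'$. The product of the canonical lifts is then the canonical lift of $1 \in Q(H',H')$. This proves the claim.

Every generator occurs in a relator, so each $d(s,p)$ with $s \in X$ has a canonical lift. By the claim, these lifts extend to a cocycle $G_{1} \times Gx \rightarrow \widetilde{Q}$ that lifts $d$. It restricts to a homomorphism on the stabilizer of $x$ in $G_{1}$. This homomorphism sends the perfect group $N$ into the free group $\ker \pi$, so it is trivial on $N$.
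\end{proof}

\subsection{The proof of Theorem \ref{theorem:crossings}}

We regard $A = \langle a,b \rangle$ as a subgroup of $Q$. By Lemma \ref{lemma:twohinges}(1), each element of $A$ is the identity on a sector. A projective transformation that is the identity on an open set is trivial. Therefore
\begin{equation} \label{equation:edge}
\text{no non-trivial element of $A$ is conjugate in $Q$ to an element of $C$.}
\end{equation}

We first find a homomorphism $\sigma : A \rightarrow \widetilde{Q}$ such that $\pi \sigma$ is the inclusion. In case (1), we restrict $c$ to $A \leq G_{x}$. In case (2), it suffices to show that $c(w) = 1$ whenever $w \in G$ is the identity near $x$, since $c$ then factors through germs.

Suppose that $c(w) \neq 1$. Since $c(w) \in \ker \pi$, it acts on the Bass-Serre tree as a translation along a line. Choose $\hat{a}, \hat{b} \in G$ with the same germs as $a$ and $b$, supported in a neighborhood of $x$ on which $w$ is the identity. They commute with $w$, so $c(\hat{a})$ and $c(\hat{b})$ translate the same line. Their commutator then fixes an edge. By \eqref{equation:edge} we have $[a,b] = 1$, contrary to Lemma \ref{lemma:twohinges}(2). So $\sigma$ exists.

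The group $A$ acts on the tree through $\sigma$, with trivial edge stabilizers by \eqref{equation:edge}. Hence $A$ is a free product of vertex stabilizers and a free group \cite{Serre}. By Lemma \ref{lemma:twohinges}, it has no non-abelian free subgroup, and it contains two elements of infinite order that do not commute. So $A$ is not cyclic and is not a non-trivial free product. It must therefore fix a vertex.

Thus there is $\varphi \in Q$ such that $\varphi A \varphi^{-1}$ lies in $Q'$ or in $Q''$. The pages $\varphi P_{j}$, with $P_{j}$ as in Lemma \ref{lemma:twohinges}(2), are distinct members of $\mathcal{O}$. Choose $j$ such that $\varphi P_{j} \not\subset H$. The germ $\varphi b^{j}ab^{-j}\varphi^{-1}$ is the identity on exactly one side of $\varphi P_{j}$, so it breaks there. It therefore lies in neither $Q'$ nor $Q''$. This contradiction completes the proof. \qed

%%%%%%%%%%%%%%%%%%%%
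\section{An arithmeticity criterion} \label{section:criterion}
%%%%%%%%%%%%%%%%%%%%

This section concerns linear groups only. A matrix $\gamma$ acts on $V^{\ast}$ by $\gamma \mu = \mu \circ \gamma^{-1}$.

\begin{theorem} \label{theorem:criterion} (Arithmeticity from finitely many orbits of flags)
Let $\Gamma$ be a finitely generated group of projective transformations. Let $\tau, \tau' \in \Gamma$ be transvections with distinct axes $H$ and $H'$, and write $\tau(v) = v + \lambda(v)u$. Assume that
\begin{enumerate}
\item[(a)] no finite-index subgroup of $\Gamma$ preserves $H$, or any subspace $W$ with $0 < \dim W < n$;
\item[(b)] there is a neighborhood $\mathcal{N}$ of $H'$ in the space of hyperplanes such that the flags $(H \cap \gamma H, H)$, where $\gamma \in \Gamma$, $\gamma H \in \mathcal{N}$, and $\lambda(\gamma u) \neq 0$, lie in finitely many $\Gamma$-orbits.
\end{enumerate}
Then $\Gamma$ is arithmetic.
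\end{theorem}

The hypotheses pass to finite-index subgroups, after replacing $\tau$ and $\tau'$ by powers. So we may assume that the Zariski closure $\mathbf{G}$ of $\Gamma$ is connected, and each lemma below also applies to all finite-index subgroups.

Every coset of a finite-index subgroup is now Zariski dense in $\mathbf{G}$. Given finitely many non-zero regular functions on $\mathbf{G}$, each such coset therefore contains an element at which none of them vanishes. We will use this together with two consequences of (a):
\begin{equation} \label{equation:span}
\Gamma \lambda \text{ spans } V^{\ast}, \quad \text{and} \quad \Gamma u \not\subset H.
\end{equation}
The transvection $\gamma \tau^{j} \gamma^{-1}$ acts on $V^{\ast}$ by
\begin{equation} \label{equation:pencil}
\nu \mapsto \nu - j\,\nu(\gamma u)\,\gamma \lambda.
\end{equation}

\subsection{Reduction modulo ideals}

A vector is \emph{unimodular} over a ring $R$ if its coordinates lie in $R$ and generate the unit ideal. We let $\Gamma_{H}$ denote the stabilizer of $H$.

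\begin{lemma} \label{lemma:congruence}
Let $f$ be a non-zero regular function on $\mathbf{G}$. There are $\gamma_{1}, \ldots, \gamma_{r} \in \Gamma$ such that $f(\gamma_{i}) \neq 0$ and $\omega_{i} = \lambda \wedge \gamma_{i}\lambda \neq 0$, and such that the following holds.

Let $R \subset \R$ be a finitely generated ring that contains the entries of $\Gamma$, and over which $\lambda$ and the $\omega_{i}$ are unimodular. Let $\mathfrak{a}$ be an ideal of finite index in $R$. Then each element of $\Gamma$ is congruent modulo $\mathfrak{a}$ to some $\gamma \in \Gamma$ such that
\begin{equation} \label{equation:key}
\lambda \wedge \gamma \lambda = s \cdot \eta \omega_{i} \quad \text{for some } s \in R,\ \eta \in \Gamma_{H}, \text{ and } i.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the set of $\gamma \in \Gamma$ such that $\gamma H \in \mathcal{N}$, $\lambda(\gamma u) \neq 0$, and $f(\gamma) \neq 0$. By (b), the flats $H \cap \gamma H$ with $\gamma \in Z$ lie in finitely many $\Gamma_{H}$-orbits. Choose $\gamma_{1}, \ldots, \gamma_{r} \in Z$ to represent them. Each $\gamma \in Z$ satisfies \eqref{equation:key} for some real number $s$, and $s \in R$ because $\eta \omega_{i}$ is unimodular.

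It remains to show that $Z$ meets every coset of every finite-index normal subgroup $\Lambda$. Write $\tau'(v) = v + \lambda'(v)u'$. By \eqref{equation:span}, the coset contains an element $\gamma$ at which $f(\gamma)$, $\lambda(\gamma u)$, and $(\gamma \lambda)(u')$ are all non-zero. We have $\tau'^{j}\gamma \lambda = \gamma \lambda - j (\gamma \lambda)(u') \lambda'$, so $\tau'^{j}\gamma H$ converges to $H'$. The numbers $f(\tau'^{j}\gamma)$ and $\lambda(\tau'^{j}\gamma u)$ are polynomials in $j$ that do not vanish at $0$. So $\tau'^{j}\gamma \in Z$ for all large $j$, and we may take $j$ to be a multiple of the index of $\Lambda$.
\end{proof}

In the next two proofs, we choose $R$ large enough that the finitely many non-zero numbers and vectors named in the proof are units or are unimodular. We then reduce by a homomorphism $R \rightarrow \F_{p}$ with $p$ large, using (R1). Note that if $\lambda \wedge \gamma \lambda$ has non-zero reduction, then so does the number $s$ in \eqref{equation:key}.

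\begin{lemma} \label{lemma:affine} (The affine case does not occur)
The group $\Gamma$ is irreducible.
\end{lemma}

\begin{proof}
Otherwise, by (a), $\Gamma$ preserves a hyperplane $\ker \lambda_{\infty} \neq H$. By \eqref{equation:span}, some coordinate $f(\gamma)$ of $\lambda \wedge \gamma \lambda \wedge \lambda_{\infty}$ is not identically zero. Apply Lemma \ref{lemma:congruence} to $f$, and make $\lambda_{\infty}$ and the vectors $\omega_{i} \wedge \lambda_{\infty}$ unimodular. By \eqref{equation:key}, the following holds over $\F_{p}$ for all $\gamma \in \Gamma$:
\[ \lambda \wedge \gamma \lambda \neq 0 \quad \Longrightarrow \quad \lambda \wedge \gamma \lambda \wedge \lambda_{\infty} \neq 0. \]
Let $Y$ be the orbit of $[\lambda]$ in $\mathbb{P}^{n}(\F_{p})$. The implication says that no two points of $Y$ are collinear with the fixed point $[\lambda_{\infty}]$. Projection from that point is therefore injective on $Y$, and $|Y| \leq 2p^{n-1}$.

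On the other hand, by \eqref{equation:span} we can choose $\delta_{1}, \ldots, \delta_{n} \in \Gamma$ such that $\lambda, \delta_{1}\lambda, \ldots, \delta_{n}\lambda$ is a basis and each $\lambda(\delta_{j}u)$ is non-zero. We arrange that this remains true over $\F_{p}$. For $t \in \F_{p}^{n}$, let $\nu_{j} = \lambda + \sum_{i \leq j} t_{i}\,\delta_{i}\lambda$. By \eqref{equation:pencil}, we have $[\nu_{n}] \in Y$ provided that $\nu_{j-1}(\delta_{j}u) \neq 0$ for $j = 1, \ldots, n$. Each of these conditions holds at $t = 0$, so it fails for at most $p^{n-1}$ values of $t$. Thus $|Y| \geq p^{n} - np^{n-1}$, which is a contradiction for large $p$.
\end{proof}

\begin{lemma} \label{lemma:center}
The group $\Gamma_{H}$ does not preserve the line $\R u$.
\end{lemma}

\begin{proof}
Suppose that it does. Apply Lemma \ref{lemma:congruence} to $f(\gamma) = (\gamma \lambda)(u)$. Make $u$ unimodular and the numbers $f(\gamma_{i})$ units. Each $\eta \in \Gamma_{H}$ multiplies $\lambda$ and $u$ by units. Contracting \eqref{equation:key} with $u$, we find that $(\gamma \lambda)(u)$ is $s$ times a unit. So, over $\F_{p}$, every $\mu \in \Gamma \lambda$ that is independent of $\lambda$ satisfies $\mu(u) \neq 0$.

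By \eqref{equation:span}, we can choose $\nu = \delta \lambda$ with $\nu(u) \neq 0$, and then $\mu \in \Gamma \lambda$ such that $\mu(\delta u) \neq 0$ and $\lambda \wedge \mu \wedge \nu \neq 0$. We arrange that this remains true over $\F_{p}$. By \eqref{equation:pencil}, each of the forms $\mu + t\nu$ $(t \in \F_{p})$ lies in the orbit of $\lambda$. All of them are independent of $\lambda$, but one of them vanishes on $u$. This is a contradiction.
\end{proof}

\subsection{The field of definition}

\begin{lemma} \label{lemma:weisfeiler}
After passing to a finite-index subgroup and conjugating in $GL_{n+1}(\R)$, there is a finitely generated ring $R \subset \R$ such that $\Gamma \leq SL_{n+1}(R)$, and such that $\Gamma$ maps onto $SL_{n+1}(R/\mathfrak{a})$ for each ideal $\mathfrak{a}$ of finite index.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:affine}, the commutant of $\Gamma$ is a division algebra. It acts on the line $(\tau - 1)V$, so it is $\R$, and $\Gamma$ is absolutely irreducible. A connected irreducible subgroup of $SL_{n+1}(\mathbb{C})$ that contains a transvection is $SL_{n+1}$ or $Sp_{n+1}$ (\cite{BH}, Proposition 6.4). In the symplectic case we would have $H = u^{\perp}$, contrary to Lemma \ref{lemma:center}. So $\mathbf{G} = SL_{n+1}$.

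Let $k \subset \R$ be the field generated by the traces of $\mathrm{Ad}\,\Gamma$. Weisfeiler's theorem (\cite{Weisfeiler}, Theorem 1.1) provides a finitely generated ring $R$ with fraction field $k$, a structure over $R$ on $\mathbf{G}$, and a finite-index subgroup of $\Gamma$ that lies in $\mathbf{G}(R)$ and maps onto $\mathbf{G}(R/\mathfrak{a})$ for all $\mathfrak{a}$ of finite index. We replace $\Gamma$ by this subgroup. The conclusion persists when we invert an element of $R$. It remains to show that $\mathbf{G}$ is split over $k$.

Let $\mathbf{P}_{H}$ and $\mathbf{P}_{u}$ be the stabilizers in $\mathbf{G}$ of $H$ and of $\R u$. This pair of parabolic subgroups is determined by $\tau \in \mathbf{G}(k)$, so it is Galois invariant. If $\mathbf{G}$ were an outer form, then some Galois automorphism would interchange $\mathbf{P}_{H}$ and $\mathbf{P}_{u}$. We would then have $\Gamma_{H} \subseteq \mathbf{P}_{u}$, contrary to Lemma \ref{lemma:center}. So $\mathbf{G}$ is an inner form and $\mathbf{P}_{H}$ is defined over $k$. Such a form is split.
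\end{proof}

We keep the ring $R$ and its fraction field $k$. After a change of basis over $k$, we may assume that $\lambda$ is the first vector of the standard basis $\epsilon_{0}, \ldots, \epsilon_{n}$ of $V^{\ast}$, and that $u \in k^{n+1}$. Apply Lemma \ref{lemma:congruence} to $f = 1$. We invert an element of $R$ so that Lemma \ref{lemma:weisfeiler} still holds, and so that $u$ and the $\omega_{i}$ are unimodular.

\begin{lemma} \label{lemma:algebraic}
The field $k$ is a number field.
\end{lemma}

\begin{proof}
Suppose not, and let $\mathfrak{m}$ be a maximal ideal of $R$. It has height at least two, so there are $y, z \in \mathfrak{m}$ that are linearly independent in $\mathfrak{m}/\mathfrak{m}^{2}$. The ring $R/\mathfrak{m}^{2}$ is finite. By Lemmas \ref{lemma:weisfeiler} and \ref{lemma:congruence}, there is $\gamma \in \Gamma$ that satisfies \eqref{equation:key} and
\[ \gamma \lambda \equiv \epsilon_{0} + y\epsilon_{1} + z\epsilon_{2} \pmod{\mathfrak{m}^{2}}. \]
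The coordinates of $\lambda \wedge \gamma \lambda$ generate an ideal in $\mathfrak{m}$ whose image in $\mathfrak{m}/\mathfrak{m}^{2}$ has dimension two. By \eqref{equation:key}, this ideal is the principal ideal $sR$, which is impossible.
\end{proof}

\subsection{Transvections and congruence subgroups}

After inverting one more element, we may assume that $R = \mathcal{O}_{k}[1/m]$ for an integer $m$. Let $H_{R} = H \cap R^{n+1}$, a free module of rank $n$.

\begin{lemma} \label{lemma:rank}
Let $T$ be the additive group of all $w \in H_{R}$ such that the map $v \mapsto v + \lambda(v)w$ belongs to $\Gamma$. Then $T$ spans $H \cap k^{n+1}$ over $\mathbb{Q}$.
\end{lemma}

\begin{proof}
For a prime $\mathfrak{p}$ of $R$, let $H_{\mathfrak{p}} = H_{R}/\mathfrak{p}H_{R}$, and let $Y_{\mathfrak{p}}$ be the projective space of its dual. Consider a finite set of primes, and a point in the product of the spaces $Y_{\mathfrak{p}}$. By Lemma \ref{lemma:weisfeiler}, this point is represented by the restriction of $\gamma \lambda$ to $H$, for some $\gamma \in \Gamma$. By Lemma \ref{lemma:congruence}, we may assume that $\gamma$ satisfies \eqref{equation:key}, and then $s$ is a unit at each of the primes. So $\Gamma_{H}$ has at most $r$ orbits on the product, where $r$ does not depend on the set of primes.

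If $\Gamma_{H}$ is intransitive on $\prod_{\mathfrak{p} \mid p} Y_{\mathfrak{p}}$ for $j$ different rational primes $p$, then $2^{j} \leq r$. We can therefore choose a prime $p \nmid m$ that splits completely in $k$, and for which the action is transitive.

Conjugation of transvections defines an action of $\Gamma_{H}$ on $H_{R}$ that preserves $T$. It differs from the standard action by a character. Consider the $\F_{p}\Gamma_{H}$-module
\[ H_{R}/pH_{R} = \bigoplus_{\mathfrak{p} \mid p} H_{\mathfrak{p}}. \]
Each summand is irreducible, by transitivity on $Y_{\mathfrak{p}}$. No two summands are isomorphic, since an isomorphism would give an invariant graph in $Y_{\mathfrak{p}} \times Y_{\mathfrak{p}'}$, and this is a proper subset because $n \geq 2$. The image of $T$ is a submodule, and it projects non-trivially to every summand because $u \in T$ is unimodular. It is therefore the whole module. So $T$ has rank at least $n[k:\mathbb{Q}]$.
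\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:criterion}]
By \eqref{equation:span}, we can choose coordinates over $k$ in which all of the coordinate forms lie in $\Gamma \lambda$. By Lemma \ref{lemma:rank} and conjugation, there is a non-zero ideal $J \subseteq \mathcal{O}_{k}$ such that $\Gamma$ contains all elementary matrices with off-diagonal entry in $J$. Since $n+1 \geq 3$, these matrices generate a group that contains the relative elementary group of level $J^{2}$ \cite{Tits}. Since $k$ has a real place, the latter is the principal congruence subgroup of level $J^{2}$ \cite{BMS}.

Thus $\Gamma$ contains $SL_{n+1}(k) \cap K$, for some compact open subgroup $K$ of the group of finite adelic points of $SL_{n+1}$. By strong approximation, this intersection is dense in $K$. So the closure of $\Gamma$ is the open subgroup $\overline{\Gamma} = \Gamma K$, and $\Gamma = SL_{n+1}(k) \cap \overline{\Gamma}$.

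Let $S$ be the set of finite places at which $\Gamma$ is unbounded. Since $\Gamma$ is finitely generated, it is integral at almost all places, and $S$ is finite. Let $v \in S$. The projection of $\overline{\Gamma}$ to $SL_{n+1}(k_{v})$ is open and unbounded, so it is the whole group \cite{Prasad}. The intersection of $\overline{\Gamma}$ with the factor $SL_{n+1}(k_{v})$ is then an open normal subgroup of that factor, so it is the whole factor. It follows that
\[ \overline{\Gamma} = \prod_{v \in S} SL_{n+1}(k_{v}) \times K', \]
where $K'$ is a compact open subgroup of the restricted product over the other finite places. Hence $\Gamma$ is commensurable with $SL_{n+1}(\mathcal{O}_{k,S})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{The proofs of arithmeticity} \label{section:arith}
%%%%%%%%%%%%%%%%%%%%

In both proofs, $h(v) = v + \max(\lambda(v),0)u$ is the given parabolic hinge, $H$ is its axis, and $\tau \in \Gamma$ is its non-trivial piece. The group $\Gamma$ is finitely generated because $G$ is. The hinge $\gamma h \gamma^{-1}$ has axis $\gamma H$, and it bends $h$ exactly when $\lambda(\gamma u) \neq 0$.

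\begin{proof}[Proof of Theorem \ref{theorem:sphere}]
Let $\tau'$ be a conjugate of $\tau$ in $\Gamma$ with a different axis. Condition (a) of Theorem \ref{theorem:criterion} follows from strong irreducibility. All of the hinges $\gamma h \gamma^{-1}$ $(\gamma \in \Gamma)$ lie in $G$, so condition (b) follows from case (1) of Theorem \ref{theorem:crossings}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:manifold}]
Suppose that a finite-index subgroup of $\Gamma$ preserves a subspace $W$ with $0 < \dim W < n$. Choose a convex open set $B \subseteq U$ that is disjoint from $W$. By Lemma \ref{lemma:foliation}, each orbit of $G_{B}$ lies in a set of dimension $\dim W$. This contradicts local density.

Next, let $B \subseteq U$ be a convex open set that meets $H$. Choose $g \in G_{B}$ that moves some point of $H \cap B$ off $H$. The set of $y \in H \cap B$ such that $gy \in H$ is a non-empty proper closed subset of the connected set $H \cap B$. Let $y$ be a point on its boundary. Since $g$ has finitely many pieces, there is a piece $\gamma$ such that $\gamma y = gy$ and $\gamma H \neq H$.

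By Lemma \ref{lemma:foliation}, no finite-index subgroup of $\Gamma$ preserves $H$. This completes the proof of condition (a).

Let $\tau' = \gamma \tau \gamma^{-1}$ and $H' = \gamma H$. The flat $H \cap H'$ meets $U$, since it contains $gy$. So there is a neighborhood $\mathcal{N}$ of $H'$ whose members all meet $H$ inside $U$. Condition (b) now follows from Lemma \ref{lemma:shrink} and case (2) of Theorem \ref{theorem:crossings}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Piecewise linear groups} \label{section:PL}
%%%%%%%%%%%%%%%%%%%%

In this section, $G$ is a group of PL homeomorphisms, and we suppose for a contradiction that it has type $FP_{2}$. The group $\Gamma = \Gamma(G)$ is a finitely generated group of affine maps. So any finite union of $\Gamma$-orbits in $\R^{n}$ has all of its coordinates in one finitely generated ring. We will find crossings for which this fails.

\subsection{The dyadic groups}

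\begin{lemma} \label{lemma:dyadic}
The group $D(U)$ is locally dense on $U$.
\end{lemma}

\begin{proof}
Let $x \in B \subseteq U$. Choose a dyadic number $\delta > 0$ and a dyadic point $z$ such that $\|x - z\|_{\infty} < \delta/4$, and such that $B$ contains the cube of radius $10\delta$ about $z$. Let $\rho_{i}(y) = \max_{l \neq i} |y_{l} - z_{l}|$. For $i \neq j$ and a dyadic number $0 < \epsilon \leq \delta/4$, define homeomorphisms of $\R^{n}$ by
\begin{align*}
s(y) &= y + \min(\epsilon, \max(0, \delta - \rho_{i}(y)))\,e_{i}, \\
t(y) &= y + \min(2\delta, \max(0, 4\delta - \rho_{j}(y)))\,e_{j}.
\end{align*}
They are supported in two tubes that cross at $z$. The commutator $t^{-1}s^{-1}ts$ is supported in the cube of radius $10\delta$, so it lies in $D(B)$. It translates the cube of radius $\delta/2$ by $\epsilon e_{i}$, because $t$ moves the translated cube off the support of $s$. Using each $i$ in turn, we see that the orbit of $x$ is dense in $x + [0,\delta/4]^{n}$.
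\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:dyadic}]
After a dyadic translation, we may assume that $0 \in U$. For a prime $p$, consider the hinges
\begin{align*}
a(x) &= x + \max(x_{1},0)\,e_{2}, \\
b_{p}(x) &= x + \max(x_{1} + px_{2} - 1, 0)\,(pe_{1} - e_{2}).
\end{align*}
The hinge $b_{p}$ bends $a$. Their axes meet in the flat $L_{p} = \{ x_{1} = 0,\ x_{2} = 1/p \}$, which meets $U$ for large $p$. By Lemma \ref{lemma:dyadic} and Remark \ref{remark:full}, case (2) of Theorem \ref{theorem:crossings} applies. So the flats $L_{p}$ lie in finitely many $\Gamma$-orbits.

It follows that there is a finitely generated ring $R$ such that each $L_{p}$ contains a point of $R^{n}$. But then $1/p \in R$ for every prime $p$, contrary to (R1).
\end{proof}

\subsection{Hinge segments on a surface}

Now let $n = 2$, and suppose that $G$ is locally dense on $U \subseteq \R^{2}$.

\begin{definition} (hinge segments; boxes)
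An open segment $I \subset U$ is a \emph{hinge segment} if some element of $G$ agrees near $I$ with a hinge whose axis contains $I$. We fix such a hinge $a$. Since $a$ is piecewise affine, the vector $u_{a}$ determines a direction $u(I)$ in the plane. We let $d(I)$ denote the direction of $I$.

After shortening $I$ and possibly inverting $a$, we can choose affine coordinates in which $I = (-1,1) \times \{0\}$, and in which the element of $G$ is given on $(-1,1) \times (0,1)$ by
\[ \tau(x,y) = (x + \alpha y, y) \quad (\alpha > 0) \qquad \text{or} \qquad \tau(x,y) = (x, \theta y) \quad (0 < \theta < 1). \]
We call this rectangle the \emph{box} of $I$. It can be chosen as small as we like. A hinge segment \emph{rises} from $I$ if it lies in the box and has an endpoint on $I$.
\end{definition}

The image of a hinge segment under an element of $G_{U}$ is a union of hinge segments and finitely many points, as we see by conjugating. Similarly, if $I'$ is a hinge segment in the box of $I$ and $j \geq 0$, then the part of $\tau^{j}I'$ that lies in the box is a hinge segment.

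\begin{lemma} \label{lemma:segments}
\begin{enumerate}
\item Given two distinct directions, each non-empty open subset of $U$ contains a hinge segment that is parallel to neither.
\item Hinge segments rise from a dense set of points of each hinge segment.
\item In any fixed affine coordinates, there is a finitely generated ring that contains the coordinates of every point at which two hinge segments $I'$ and $I''$ cross transversally with $u(I'') \neq d(I')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each non-empty open subset of $U$ contains the support of a non-trivial element of $G$. The boundary of this polygonal region contains hinge segments in at least two directions. Suppose that, in a convex open set $B$, all hinge segments have one of two given directions. Let $1 \neq g \in G_{B}$. Each open set on which $g$ is affine contains hinge segments of both directions, so each piece of $g$ permutes the two directions. By Lemma \ref{lemma:foliation}, $g$ preserves every line in either direction. So $g = 1$, which is a contradiction. This proves (1).

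Given a point of $I$, choose $g \in G$ that is supported in a small disk about this point and moves it into the box. The polygonal arc $gI$ then has a segment that rises from a point of the disk. This proves (2).

Part (3) follows from Lemma \ref{lemma:shrink} and case (2) of Theorem \ref{theorem:crossings}.
\end{proof}

\begin{lemma} \label{lemma:noshear}
No hinge segment is parabolic; i.e., $u(I) \neq d(I)$ for all $I$.
\end{lemma}

\begin{proof}
Suppose that $\tau(x,y) = (x + \alpha y, y)$ on the box of $I$. Choose rising segments $I'$ and $I''$, on lines $x = x_{1} + \beta_{1}y$ and $x = x_{2} + \beta_{2}y$, where $x_{1} < x_{2}$. For large $j$, the segment $\tau^{j}I'$ crosses $I''$ at height
\[ \frac{x_{2} - x_{1}}{\beta_{1} - \beta_{2} + j\alpha}. \]
The segments $\tau^{j}I'$ have distinct directions, so Lemma \ref{lemma:segments}(3) applies for all large $j$. Thus there is a finitely generated ring containing $\beta_{1}$, $\beta_{2}$, and $\alpha^{\pm 1}$ in which $\beta_{1} - \beta_{2} + j\alpha$ is a unit for all large $j$. Under a homomorphism to $\F_{p}$, infinitely many of these numbers map to zero. This contradicts (R1).
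\end{proof}

So $\tau(x,y) = (x,\theta y)$ on every box, and $u(I)$ is the vertical direction of the box of $I$. We say that a hinge segment is \emph{oblique} to $I$ if its direction is neither $d(I)$ nor $u(I)$.

\begin{lemma} \label{lemma:slopes}
Let $J \subseteq (-1,1)$ be an open interval. Consider the hinge segments in the box of $I$ that are oblique to $I$ and whose projections to the $x$-axis contain $J$. Assume that there is at least one. Then every segment that rises from $J \times \{0\}$ is vertical, and the slopes of the oblique segments all lie in one finitely generated ring.
\end{lemma}

\begin{proof}
Let $R$ be the ring from Lemma \ref{lemma:segments}(3), with $\theta^{\pm 1}$ adjoined. Let $I'$ be one of the oblique segments, on the line $y = sx + c$. Let $I''$ rise from $(x_{0},0)$, where $x_{0} \in J$, on the line $x = x_{0} + \beta y$. For large $j$, the segment $\tau^{j}I'$ crosses $I''$ at height
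\[ \frac{\theta^{j}(sx_{0} + c)}{1 - \beta s \theta^{j}}. \]
The segments $\tau^{j}I'$ have distinct directions, so this number lies in $R$ for all large $j$. Note that $sx_{0} + c > 0$. If $\beta \neq 0$, then $1 - \beta s\theta^{j}$ is a unit in a fixed finitely generated ring for all large $j$, contrary to (R2). So $\beta = 0$ and $sx_{0} + c \in R$.

Fix two distinct points $x_{0}, x_{0}' \in J$ from which segments rise. Then $s(x_{0} - x_{0}') \in R$ for every choice of $I'$.
\end{proof}

\begin{lemma} \label{lemma:pair}
If a hinge segment $I_{2}$ lies in the box of $I_{1}$, then $u(I_{1}) \in \{ d(I_{2}), u(I_{2}) \}$.
\end{lemma}

\begin{proof}
Suppose not. We may assume that the box of $I_{2}$ lies in the box of $I_{1}$. Let $\tau_{2}$ be the affine map associated to $I_{2}$, with contraction factor $\theta$. By Lemma \ref{lemma:segments}(1), the box of $I_{2}$ contains a hinge segment $I_{3}$ that is oblique to $I_{2}$. The segments $\tau_{2}^{j}I_{3}$ converge to a subsegment of $I_{2}$.

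We now use the coordinates of $I_{1}$. Since $I_{2}$ is not vertical, the projections of the segments $\tau_{2}^{j}I_{3}$ contain a common interval $J$ for large $j$. These segments have direction vectors $(v_{1},v_{2}) + \theta^{j}(w_{1},w_{2})$, where $v$ and $w$ are non-zero vectors in the directions $d(I_{2})$ and $u(I_{2})$. By our assumption, $v_{1}$ and $w_{1}$ are non-zero. For large $j$, the segments are oblique to $I_{1}$, and their slopes $s_{j}$ satisfy
\[ w_{1}s_{j} - w_{2} = \frac{v_{2}w_{1} - v_{1}w_{2}}{v_{1} + \theta^{j}w_{1}}. \]
The numerator is non-zero. By Lemma \ref{lemma:slopes}, the numbers $v_{1} + \theta^{j}w_{1}$ are units in one finitely generated ring for all large $j$. This contradicts (R2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:surface}]
Choose a hinge segment $I_{1}$. By Lemmas \ref{lemma:segments} and \ref{lemma:slopes}, there is a hinge segment $I_{2}$ that rises from $I_{1}$ with $d(I_{2}) = u(I_{1})$. By Lemma \ref{lemma:noshear}, we have $u(I_{2}) \neq u(I_{1})$.

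Choose a box for $I_{2}$ inside the box of $I_{1}$. In it, choose a hinge segment $I_{3}$ that is parallel to neither $u(I_{1})$ nor $u(I_{2})$. Applying Lemma \ref{lemma:pair} to the pairs $(I_{1},I_{3})$ and $(I_{2},I_{3})$, we find that $u(I_{1}) = u(I_{3}) = u(I_{2})$. This is a contradiction.
\end{proof}

\end{document}
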